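\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroFour}{Theorem~\ref{ThFour}}
\newtheorem*{IntroNine}{Theorem~\ref{ThNine}}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Par}[Theorem]{}
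}
\numberwithin{equation}{Theorem}

\title[The fpt of a monomial curve]{The $F$-pure threshold of a monomial curve:
congruences and supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the log canonical threshold of a toric ideal with the $F$-pure
thresholds of its reductions modulo $p$. In at most four variables we prove that,
for some $N$, they agree whenever $p\equiv 1\pmod N$. This settles the conjecture
of Musta\c{t}\u{a}, Takagi and Watanabe for these ideals, in particular for all
monomial curves in $\Aff^4$.

In more variables the $F$-pure threshold need not be determined by congruences.
We give a monomial curve in $\Aff^9$ whose threshold detects the supersingular
primes of an elliptic curve without complex multiplication.
\end{abstract}

\maketitle

\section*{Introduction}

The singularities of an ideal with integer coefficients may be measured in
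characteristic zero, using a log-resolution, or in characteristic $p$, using the
Frobenius morphism.

Let $\fa\subset\ZZ[x_1,\ldots,x_n]$ be a nonzero ideal vanishing at the origin and
let $\fa_p$ be its reduction modulo $p$. The \emph{$F$-pure threshold}
\cite{TW} is
\begin{equation*}
\fpt(\fa_p)=\lim_{q\to\infty}\frac{1}{q}
\max\left\{s\mid \fa_p^s\not\subset\langle x_1^q,\ldots,x_n^q\rangle\right\},
\end{equation*}
where $q$ runs over the powers of $p$. As $p$ grows, it tends to the log canonical
threshold $\lct(\fa)$ at the origin. Musta\c{t}\u{a}, Takagi and Watanabe
conjectured that $\fpt(\fa_p)=\lct(\fa)$ for infinitely many $p$
\cite[Conjecture 3.6]{MTW}. They also asked which ideals have the following
properties, see the introduction and section~3 of \cite{MTW}.
\begin{description}
\item[(C1)] There is $N$ such that $\fpt(\fa_p)=\lct(\fa)$ for every prime
$p\equiv 1\pmod N$.
\item[(C2)] There are $N$ and rational functions $R_i$ over $\QQ$ such that
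$\fpt(\fa_p)=R_i(p)$ for every large prime $p\equiv i\pmod N$.
\end{description}

Monomial ideals have both properties, since their thresholds do not depend on the
characteristic \cite{HY}. The cone over a plane cubic without complex
multiplication does not satisfy (C2) \cite{MTW}. Binomial ideals lie between these
two cases. Their invariants in characteristic zero are given by finite polyhedral
procedures, see Blanco and Encinas \cite{BE} for the log canonical threshold and
Shibuta \cite{Sh} for the multiplier ideals of ideals generated by differences of
monomials. Less is known modulo $p$. Hern\'andez \cite{He} computed the $F$-pure
threshold of one binomial. Shibuta and Takagi \cite{ST} proved (C1) for complete
intersection binomial ideals containing no monomial, and for monomial curves in
$\Aff^3$.
\medskip

We study these questions for \emph{toric ideals} (\ref{DefToric}). The main results
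are Theorems~\ref{ThFour} and \ref{ThNine}. The first one proves the conjecture in
four variables, with no restriction on the number of generators.

\begin{IntroFour}
Every toric ideal in at most four variables satisfies \textup{(C1)}.
\end{IntroFour}

The second one shows that (C2) does not extend from monomial ideals to toric
ideals, not even to the ideals of monomial curves.

\begin{IntroNine}
Let $\fa$ be the ideal of the monomial curve in $\Aff^9$ with exponents
\begin{equation*}
24000,\ 37000,\ 48040,\ 71878,\ 72002,\ 72060,\ 78000,\ 107817,\ 108003.
\end{equation*}
For every prime $p\equiv 5\pmod 6$ we have
\begin{equation*}
\fpt(\fa_p)\leq\frac{73}{24}-\frac{1}{3p},
\end{equation*}
with equality if and only if the elliptic curve $y^2+3xy-y=x^3$ is ordinary at $p$.
\end{IntroNine}

The failure of (C2) then follows from theorems of Elkies and Serre, see
Corollary~\ref{CorNoCong}. We are not aware of an earlier toric ideal for which
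(C2) fails.
\medskip

The argument of \cite{ST} needs a monomial which arises only once in the expansion
of a product of powers of the generators. We replace this condition by
Proposition~\ref{PropCoef}, which factors the relevant coefficient along a flag of
sublattices. It uses the functions $x^{\gamma}-1$ as coordinates, as is done in
characteristic zero in \cite[Section 4]{BE}. In Theorem~\ref{ThNine}, the powers of
four generators of low weight enter $\langle x_1^p,\ldots,x_n^p\rangle$ slightly
earlier than the log canonical threshold predicts. This leaves room for small
powers of two other generators, and the coefficient that these produce is a Hasse
invariant.
\medskip

Section~\ref{SecExamples} contains examples. One of them is a monomial curve in
$\Aff^8$ for which the conjecture is equivalent to the existence of infinitely many
ordinary primes for a modular form of weight four. We do not prove the conjecture
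for all toric ideals in five or more variables, and we do not know the least number
of variables in which a toric ideal can fail (C2).

\section{$F$-pure threshold}

Throughout, $p$ is a prime and $q$ is a power of $p$. We write
$\fm=\langle x_1,\ldots,x_n\rangle\subset\FF_p[x_1,\ldots,x_n]$, and $J^{[q]}$ is
the ideal generated by the $q$-th powers of the elements of $J$. Vectors are
compared coordinate by coordinate, $|k|$ is the sum of the coordinates of $k$, and
$\one=(1,\ldots,1)$. We will use the equality
\begin{equation*}
\lct(\fa)=\lim_{p\to\infty}\fpt(\fa_p),
\end{equation*}
which follows from \cite{HY}, see \cite[Section 3]{MTW}.

Let $\fa$ be generated by binomials $f_i=x^{a_i}-x^{b_i}$, $i=1,\ldots,r$, where
$a_i,b_i\neq 0$. For $K\in\ZZ^r_{\geq 0}$ set $f^K=f_1^{K_1}\cdots f_r^{K_r}$.
To a pair $(\mu,\nu)$ of vectors in $\RR^r_{\geq 0}$ we always associate
\begin{equation*}
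k=\mu+\nu\in\RR^r,\qquad m=\sum_{i=1}^r(\mu_ia_i+\nu_ib_i)\in\RR^n.
\end{equation*}

\begin{Definition} \label{DefLimit}
We say that $(\mu,\nu)$ is a \emph{limit pair} for $\fa_p$ if
\begin{itemize}
\item $|k|=\fpt(\fa_p)$ and $m\leq\one$, and
\item for every $q$ we have $f^K\notin\fm^{[q]}$, where
$K_i=\max\{\lceil qk_i\rceil-1,0\}$.
\end{itemize}
\end{Definition}

\begin{Lemma} \label{LemLimit}
Limit pairs exist.
\end{Lemma}

\begin{proof}
For every power $q'$ of $p$ choose $K(q')$ with $f^{K(q')}\notin\fm^{[q']}$ and
$|K(q')|$ maximal. Some term of the expansion of $f^{K(q')}$ is not in
$\fm^{[q']}$. Its exponents, divided by $q'$, give a pair with $k=K(q')/q'$ and
$m\leq\one$. These pairs are bounded, so a subsequence converges to a pair
$(\mu,\nu)$ satisfying the first condition.

Let $q$ and $K$ be as in the second condition. For large $q'$ in the subsequence we
have $(q'/q)K\leq K(q')$. Hence $f^K\in\fm^{[q]}$ would imply
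$f^{K(q')}\in\fm^{[q']}$.
\end{proof}

The following lower bound is standard.

\begin{Lemma} \label{LemLower}
If $f^K\notin\fm^{[p]}$ then $\fpt(\fa_p)\geq |K|/(p-1)$.
\end{Lemma}

\begin{proof}
Set $F=f^K$. Since the Frobenius morphism is flat,
$(\fm^{[pq]}:F^q)=(\fm^{[p]}:F)^{[q]}\subset\fm^{[q]}$. By induction
$F^{(q-1)/(p-1)}\notin\fm^{[q]}$ for every $q$.
\end{proof}

\section{Toric ideals}

\begin{Definition} \label{DefToric}
Let $L\subset\ZZ^n$ be a nonzero lattice with $\ZZ^n/L$ torsion-free, orthogonal to
a vector $\omega\in\ZZ^n_{>0}$. The \emph{toric ideal}
$\fa_L\subset\ZZ[x_1,\ldots,x_n]$ is generated by the binomials $x^a-x^b$ with
$a-b\in L$.

If $L$ consists of all the integer vectors orthogonal to $A\in\ZZ^n_{>0}$, then
$\fa_L$ is the ideal of the \emph{monomial curve}
$(\tau^{A_1},\ldots,\tau^{A_n})$.
\end{Definition}

The existence of $\omega$ says that $\fa_L$ vanishes at the origin. For
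$\beta\in L$ we write $\beta=\beta^{+}-\beta^{-}$, where $\beta^{+},\beta^{-}\geq 0$
have disjoint supports. The ideal $\fa_L$ is generated by the binomials
$x^{\beta^{+}}-x^{\beta^{-}}$ with $\beta\in L$ primitive.

If $V$ is a subspace of $L_{\QQ}=L\otimes\QQ$ we set $L_V=L\cap V$. Given a basis
$\gamma_1,\ldots,\gamma_d$ of $L_V$, put $y_s=x^{\gamma_s}-1$. The group ring of
$\ZZ^n/qL_V$ is
\begin{equation*}
\FF_p[\ZZ^n/qL_V]=\FF_p[x_1^{\pm 1},\ldots,x_n^{\pm 1}]/
\langle y_1^q,\ldots,y_d^q\rangle.
\end{equation*}

\begin{Lemma} \label{LemClass}
Let $F\in\FF_p[x_1,\ldots,x_n]$ and let $M\in\ZZ^n$ satisfy
$0\leq M\leq (q-1)\one$. The coefficient of $x^M$ in $F$ equals the coefficient of
the class of $M$ in the image of $F$ in $\FF_p[\ZZ^n/qL_V]$.
\end{Lemma}

\begin{proof}
A nonzero $\gamma\in L$ has a negative coordinate, and then so does $M+q\gamma$.
Hence $M$ is the only non-negative vector in its class.
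\end{proof}

\begin{Definition} \label{DefP}
Let $f_i=x^{a_i}-x^{b_i}$, $i=1,\ldots,r$, be nonzero generators of $\fa_L$, and set
$\beta_i=a_i-b_i$. For a subspace $V\subset L_{\QQ}$ put
$k(V)=\sum_{\beta_i\in V}k_i$. We denote by $P$ the set of pairs $(\mu,\nu)\geq 0$
such that
\begin{equation*}
m\leq\one\qquad\text{and}\qquad k(V)\leq\dim V\quad\text{for every } V.
\end{equation*}
It is enough to consider the subspaces spanned by some of the $\beta_i$, so $P$ is
a rational polytope. Note that $k_i\leq 1$ on $P$. We denote by $\lambda$ the
maximum of $|k|$ on $P$.
\end{Definition}

The inequalities $m\leq\one$ and $k_i\leq 1$ define the linear program of
\cite{ST}. The inequalities for arbitrary $V$ appear in characteristic zero in
\cite[Corollary 3.3]{Sh}.

\begin{Proposition} \label{PropUpper}
For every $p$ we have $\fpt((\fa_L)_p)\leq\lambda$.
\end{Proposition}

\begin{proof}
We show that a limit pair lies in $P$. Suppose that $k(V)>d=\dim V$, and let $K$ be
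as in (\ref{DefLimit}). For large $q$ we have $\sum_{\beta_i\in V}K_i>d(q-1)$.
If $\beta_i\in V$ then $f_i$ lies in the ideal $\langle y_1,\ldots,y_d\rangle$ of
the Laurent polynomial ring. So the image of $f^K$ in $\FF_p[\ZZ^n/qL_V]$ is zero.
Lemma~\ref{LemClass} gives $f^K\in\fm^{[q]}$, a contradiction.
\end{proof}

The next lemma will be used in section~\ref{SecExamples} to pass from a toric ideal
to a curve.

\begin{Lemma} \label{LemCurve}
Given $L$ and $D\geq 1$, there is a monomial curve in $\Aff^n$ whose ideal is
generated by $\fa_L$ and by binomials with both monomials of degree at least $D$.
\end{Lemma}

\begin{proof}
Choose a basis $v_0,\ldots,v_d$ of the lattice orthogonal to $L$, with
$v_d\in\ZZ^n_{>0}$, and set $A=\sum_j B^{j}v_j$. For large integers $B$ the entries
of $A$ are positive, and their ratios are bounded by a constant $c$ independent of
$B$. If $a,b\in\ZZ^n_{\geq 0}$ satisfy $A\cdot a=A\cdot b$ and $|a|<D$, then
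$|b|<cD$. There are finitely many $a,b$ within these bounds. For those with
$a-b\notin L$, the product $A\cdot(a-b)$ is a nonzero polynomial in $B$. Hence the
curve with exponents $A$ works for all large $B$.
\end{proof}

\section{Formula for a coefficient along a flag}

In this section we fix a rational point $(\mu,\nu)\in P$, and we set
$S=\{i\mid k_i>0\}$.

\begin{Definition} \label{DefLayers}
A subspace $V\subset L_{\QQ}$ is \emph{tight} if $k(V)=\dim V$. Fix a maximal chain
of tight subspaces
\begin{equation*}
0=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_l,\qquad d_j=\dim V_j.
\end{equation*}
The \emph{layers} are the sets $S_j=\{i\in S\mid\beta_i\in V_j\setminus V_{j-1}\}$,
for $j=1,\ldots,l$. We also set $S_\infty=\{i\in S\mid\beta_i\notin V_l\}$.
\end{Definition}

Note that $\sum_{i\in S_j}k_i=d_j-d_{j-1}$, so no layer is empty. The next lemma is
the usual uncrossing argument from the theory of polymatroids.

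\begin{Lemma} \label{LemTight}
If $V$ is tight, then $V\subset V_l$ and $\{i\in S\mid\beta_i\in V\}$ is a union of
layers.
\end{Lemma}

\begin{proof}
If $V$ and $V'$ are tight then
\begin{equation*}
k(V)+k(V')\leq k(V\cap V')+k(V+V')\leq\dim V+\dim V',
\end{equation*}
and both inequalities are equalities. So $V\cap V'$ and $V+V'$ are tight, and every
$\beta_i\in V+V'$ with $i\in S$ lies in $V$ or in $V'$.

By maximality of the chain, $V+V_l=V_l$. If $V$ contains $\beta_i$ for one
$i\in S_j$, then the tight subspace $(V\cap V_j)+V_{j-1}$ is larger than $V_{j-1}$,
so it equals $V_j$. Hence $V$ contains $\beta_i$ for all $i\in S_j$.
\end{proof}

\begin{Par} \label{ParH}
Choose a basis $\gamma_1,\ldots,\gamma_{d_l}$ of $L_{V_l}$ whose first $d_j$ vectors
are a basis of $L_{V_j}$ for every $j$, and set $y_s=x^{\gamma_s}-1$. For $i\in S_j$
write $\beta_i=\sum_s c_{i,s}\gamma_s$ and consider the linear form
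\begin{equation*}
\ell_i=\sum_{d_{j-1}<s\leq d_j}c_{i,s}y_s.
\end{equation*}
Let $p$ be such that $(p-1)\mu$ and $(p-1)\nu$ are integral, and put $K=(p-1)k$ and
$M=(p-1)m$. We define the following elements of $\FF_p$:
\begin{itemize}
\item $H_j$ is the coefficient of $\prod_{d_{j-1}<s\leq d_j}y_s^{p-1}$ in
$\prod_{i\in S_j}\ell_i^{K_i}$, for $j=1,\ldots,l$.
\item $H_\infty$ is the coefficient of the class of
$\sum_{i\in S_\infty}(p-1)\mu_i\beta_i$ in the image of
$\prod_{i\in S_\infty}(x^{\beta_i}-1)^{K_i}$ in $\FF_p[\ZZ^n/L_{V_l}]$.
\end{itemize}
\end{Par}

\begin{Proposition} \label{PropCoef}
The coefficient of $x^M$ in $f^K$ is $H_1\cdots H_lH_\infty$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LemClass} we may compute in $\FF_p[\ZZ^n/pL_{V_l}]$, where $y_s^p=0$.
Let $i\in S_j$. Modulo $y_1,\ldots,y_{d_{j-1}}$, the element $x^{\beta_i}-1$ is a
polynomial in the $y_s$ with $d_{j-1}<s\leq d_j$. It has no constant term and its
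linear part is $\ell_i$. Since $\sum_{i\in S_j}K_i=(p-1)(d_j-d_{j-1})$, we get
\begin{equation*}
\prod_{i\in S_j}(x^{\beta_i}-1)^{K_i}\equiv H_j\prod_{d_{j-1}<s\leq d_j}y_s^{p-1}
\pmod{\langle y_1,\ldots,y_{d_{j-1}}\rangle}.
\end{equation*}
This ideal annihilates $\prod_{s\leq d_{j-1}}y_s^{p-1}$. Multiplying the layers in
order, we obtain
\begin{equation*}
f^K=H_1\cdots H_l\cdot\prod_{s\leq d_l}y_s^{p-1}\cdot
x^{\sum_i K_ib_i}\prod_{i\in S_\infty}(x^{\beta_i}-1)^{K_i}.
\end{equation*}
Now $\prod_{s\leq d_l}y_s^{p-1}$ is the sum of the $x^{\gamma}$ with
$\gamma\in L_{V_l}/pL_{V_l}$. Multiplication by it adds up the coefficients in each
class modulo $L_{V_l}$. The result follows, because
$M=\sum_iK_ib_i+\sum_i(p-1)\mu_i\beta_i$.
\end{proof}

\section{Computing fpt in four variables}

We choose the generators and the point of $P$ so that no factor in
Proposition~\ref{PropCoef} vanishes.

\begin{Par} \label{ParChoice}
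Let $\beta_1,\ldots,\beta_r$ be all the primitive vectors $\beta\in L$ with
$\omega\cdot\beta^{+}\leq D$, one from each pair $\pm\beta$. Set $a_i=\beta_i^{+}$
and $b_i=\beta_i^{-}$. We take $D$ so large that $f_1,\ldots,f_r$ generate $\fa_L$.
No two of the $\beta_i$ are proportional. We may change the sign of $\beta_i$ at any
time, interchanging $\mu_i$ and $\nu_i$.

We select a point of $P$ in three steps.
\begin{enumerate}
\item Let $T\subset\{1,\ldots,r\}$ be maximal such that the face of $P$ given by
$|k|=\lambda$ and $k_i=1$ for $i\in T$ is not empty. Let $U$ be the span of the
$\beta_i$ with $i\in T$.
\item Let $\|\beta\|$ be the $\ell^1$-norm of the class of $\beta$ in a fixed basis
of $L_{\QQ}/U$. Let $P'$ be the subface of the previous face where
$\sum_ik_i\|\beta_i\|$ is minimal.
\item Let $k$ be a vertex of the image of $P'$ under $(\mu,\nu)\mapsto\mu+\nu$. Let
$(\mu,\nu)$ be a rational point in the relative interior of the fiber of $P'$ over
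$k$.
\end{enumerate}
We use the notation of (\ref{DefLayers}) for this point, and we set
\begin{equation*}
Z=\{i\mid\mu_i>0\text{ and }\nu_i>0\},\qquad
\rho=\dim\langle\beta_i\mid i\in Z\rangle.
\end{equation*}
\end{Par}

\begin{Lemma} \label{LemCount}
We have $\#S+\rho\leq n+l$.
\end{Lemma}

\begin{proof}
The variations $(\delta\mu,\delta\nu)$ of the nonzero coordinates of $(\mu,\nu)$
form a space of dimension $\#S+\#Z$. Impose the $n+l$ linear conditions
\begin{equation*}
\delta m=0,\qquad\sum_{i\in S_j}\delta k_i=0\quad\text{for } j=1,\ldots,l.
\end{equation*}
By Lemma~\ref{LemTight} such a variation preserves $k(V)$ for every tight $V$. So
the two points $(\mu,\nu)\pm\epsilon(\delta\mu,\delta\nu)$ lie in $P$ for small
$\epsilon$, and therefore in the face $P'$. Since $k$ is a vertex, $\delta k=0$.
Then $\delta\mu=-\delta\nu$ is supported on $Z$ and $\sum_i\delta\mu_i\beta_i=0$.
We conclude that $\#S+\#Z-n-l\leq\#Z-\rho$.
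\end{proof}

\begin{Lemma} \label{LemParallel}
Assume that every layer has one element, that $S_\infty$ has two elements, and that
the two corresponding vectors are proportional modulo $V_l$. Assume also that
$\rho=2<\#Z$. Then these two vectors agree up to sign modulo $V_l$.
\end{Lemma}

\begin{proof}
If $S_j=\{i\}$ then $k_i=d_j-d_{j-1}=1$. Conversely, if $k_i=1$ then $\beta_i$ spans
a tight line, so it lies in $V_l$. By maximality of $T$ we get
$T=S_1\cup\cdots\cup S_l$ and $U=V_l$.

Renumber so that $S_\infty=\{2,3\}$. The vectors indexed by $T\cup\{2\}$ are
linearly independent, and the same holds for $T\cup\{3\}$. Since those indexed by
$Z$ are dependent, $Z$ contains $2$, $3$ and an element of $T$, say $1$. As
$\rho=2$, the vector $\beta_1$ lies in the plane $W$ spanned by $\beta_2$ and
$\beta_3$.

We may assume that $\mu_1\geq 1/2$. We claim that $a_1\leq\one$. If
$a_{1,s}\geq 2$, then $\mu_1a_{1,s}\geq 1$. Since $m\leq\one$ and $2,3\in Z$, the
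variable $x_s$ occurs neither in $f_2$ nor in $f_3$. Then the $s$-th coordinate
vanishes on $W$, which contradicts $\beta_{1,s}\geq 2$.

It is enough to prove that $\beta_1,\beta_2$ is a basis of $L_W$, because the same
argument applies to $\beta_1,\beta_3$. Suppose it is not. Since $\beta_1$ is
primitive, $L_W$ has a basis $\beta_1,\beta'$ with
\begin{equation*}
\beta'=\frac{1}{c}\beta_2-\theta\beta_1,\qquad c\geq 2,\quad 0\leq\theta<1.
\end{equation*}
The integer vector
\begin{equation*}
b_2+\beta'=\Bigl(1-\frac{1}{c}\Bigr)b_2+\frac{1}{c}a_2+\theta b_1-\theta a_1
\end{equation*}
has all its entries greater than $-1$, so it is non-negative. Thus
$(\beta')^{-}\leq b_2$. In particular $\omega\cdot(\beta')^{-}\leq D$, and
$\beta'=\pm\beta_h$ for some $h$.

Decrease $\nu_2$ by a small $\epsilon>0$, and increase by $\epsilon$ the coordinate
$\mu_h$ or $\nu_h$ which corresponds to the monomial $x^{(\beta')^{-}}$. The vector
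$m$ does not increase. Since $\beta'\notin V_l$, no tight subspace contains
$\beta'$, so the new point lies in $P$. It still satisfies $|k|=\lambda$ and $k_i=1$
for $i\in T$. But $\|\beta'\|=\|\beta_2\|/c<\|\beta_2\|$, which contradicts the
definition of $P'$.
\end{proof}

\begin{Theorem} \label{ThFour}
Let $\fa$ be a toric ideal in $n\leq 4$ variables. There is $N\geq 1$ such that
\begin{equation*}
\fpt(\fa_p)=\lct(\fa)\qquad\text{for every prime } p\equiv 1\pmod N.
\end{equation*}
\end{Theorem}

\begin{proof}
Take $(\mu,\nu)$ as in (\ref{ParChoice}) and use the notation of (\ref{ParH}). Let
$N$ be a common denominator of $\mu$ and $\nu$, larger than the absolute values of
the entries and the $2\times 2$ minors of the matrix $(c_{i,s})$. Let
$p\equiv 1\pmod N$.

We will show that the coefficient of $x^M$ in $f^K$ is not zero. Then
$\fpt(\fa_p)=\lambda$ by Lemma~\ref{LemLower} and Proposition~\ref{PropUpper}, and
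letting $p$ grow gives $\lct(\fa)=\lambda$.
\medskip

Assume first that the $\beta_i$ with $i\in Z$ are linearly independent. A term of
the expansion of $f^K$ with monomial $x^M$ corresponds to a pair $(\mu',\nu')$ with
the same $k$ and the same $m$. This pair lies in the fiber of $P'$ over $k$. A
coordinate which vanishes at $(\mu,\nu)$ vanishes on the whole fiber, so $\mu'-\mu$
is supported on $Z$. As $\sum_i(\mu'_i-\mu_i)\beta_i=0$, we get $\mu'=\mu$. The
coefficient is $\pm\prod_i\binom{K_i}{(p-1)\mu_i}$, and it is not zero because
$K_i\leq p-1$. This is the case treated in \cite[Section 2]{ST}.
\medskip

Assume now that they are dependent. No two of them are proportional, so
$\rho\geq 2$. Lemma~\ref{LemCount} gives
\begin{equation} \label{EqExcess}
\sum_{j=1}^{l}(\#S_j-1)+\#S_\infty\leq 4-\rho\leq 2.
\end{equation}
We check that no factor in Proposition~\ref{PropCoef} is zero.

If $d_j-d_{j-1}=1$, then $H_j$ is a product of powers of the nonzero integers
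$c_{i,d_j}$, so $H_j\neq 0$.

If $d_j-d_{j-1}\geq 2$, group the vectors of the layer $S_j$ according to their
direction in $V_j/V_{j-1}$. By maximality of the chain, the sum of the $k_i$ over
each group is less than $1$. So there are more than $d_j-d_{j-1}$ groups. By
(\ref{EqExcess}) we have $\#S_j\leq 3$. Hence $d_j-d_{j-1}=2$, and the layer
consists of three indices, say $1,2,3$, with pairwise independent linear forms.
These forms remain pairwise independent modulo $p$. Now $H_j\neq 0$ means that
$\ell_1^{K_1}\ell_2^{K_2}\ell_3^{K_3}$ is not in
$\langle y_{d_j-1}^p,y_{d_j}^p\rangle=\langle\ell_1^p,\ell_2^p\rangle$. In the
coordinates $\ell_1,\ell_2$, the coefficient of $(\ell_1\ell_2)^{p-1}$ in this
product is a unit times $\binom{K_3}{p-1-K_1}$. It is not zero, since
$0\leq p-1-K_1\leq K_3\leq p-1$.

If the $\beta_i$ with $i\in S_\infty$ are independent modulo $V_l$, then
\begin{equation*}
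H_\infty=\pm\prod_{i\in S_\infty}\binom{K_i}{(p-1)\mu_i}\neq 0.
\end{equation*}
Otherwise (\ref{EqExcess}) shows that $S_\infty$ has two elements, say $2$ and $3$,
that every layer has one element, and that $\rho=2$. By Lemma~\ref{LemParallel} we
may assume that $\beta_2\equiv\beta_3$ modulo $V_l$. Then
\begin{equation*}
H_\infty=\pm\binom{K_2+K_3}{(p-1)(\mu_2+\mu_3)}.
\end{equation*}
The inequality for the subspace $V_l+\QQ\beta_2$ gives $K_2+K_3\leq p-1$, so
$H_\infty\neq 0$.
\end{proof}

\section{A monomial curve which detects supersingular primes}

\begin{Definition} \label{DefNine}
In this section $\fa$ is the ideal of the monomial curve in $\Aff^9$ given by the
following table, which also assigns a weight to each variable.
\begin{equation*}
{\small
\begin{array}{c|ccccccccc}
 & x_1 & y_1 & x_2 & y_2 & x_3 & y_3 & u & w & z\\ \hline
A & 72060 & 48040 & 108003 & 72002 & 107817 & 71878 & 24000 & 37000 & 78000\\
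\wt & 6 & 4 & 9 & 6 & 9 & 6 & 2 & 3 & 6
\end{array}}
\end{equation*}
The ideal $\fa$ contains the binomials
\begin{gather*}
g_j=x_j^2-y_j^3\quad(j=1,2,3),\qquad g_4=w^6-u^6z,\\
h_1=x_1x_2x_3-u^6y_2y_3,\qquad h_2=x_1^2y_2y_3-u^{12},\qquad h_3=z^4-u^{13}.
\end{gather*}
\end{Definition}

The weights of the variables add up to $51$. The binomials $g_1,g_2,g_3,g_4,h_1,h_2$
are homogeneous of weights $12,18,18,18,24,24$. The monomials of $h_3$ have weights
$24$ and $26$.

The parametrization of the curve factors through the homomorphism $\varphi$ to
$\ZZ[s_1,s_2,s_3,u,\zeta]$ given by
\begin{equation*}
x_j\mapsto s_j^3,\qquad y_j\mapsto s_j^2,\qquad u\mapsto u,\qquad
w\mapsto u\zeta,\qquad z\mapsto\zeta^6.
\end{equation*}
Here $s_1,s_2,s_3,u,\zeta$ have degrees $24020$, $36001$, $35939$, $24000$, $13000$
in the parameter $\tau$, and weights $2,3,3,2,1$. The kernel of $\varphi$ is
$\langle g_1,\ldots,g_4\rangle$, because the monomials of degree at most $1$ in each
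$x_j$ and at most $5$ in $w$ have distinct images. Setting $t=s_1^3s_2s_3/u^6$, we
have
\begin{equation*}
\varphi(h_1)=u^6s_2^2s_3^2\,(t-1),\qquad\varphi(h_2)=u^{12}(t^2-1).
\end{equation*}

\begin{Lemma} \label{LemGens}
The ideal $\fa$ is generated by $g_1,\ldots,g_4,h_1,h_2,h_3$ and by binomials with
both monomials of weight greater than $24$.
\end{Lemma}

\begin{proof}
Let $X,X'$ be monomials with $X-X'\in\fa$, $\wt(X)\leq\wt(X')$ and $\wt(X)\leq 24$.
Their common degree in $\tau$ is at most $13000\cdot 24$. So in $\varphi(X)$ and
$\varphi(X')$ the exponent of $s_1$ is at most $12$, and those of $s_2$ and $s_3$
are at most $8$. The exponent vector $d\in\ZZ^5$ of $\varphi(X')/\varphi(X)$
satisfies
\begin{equation*}
1000(24d_1+36d_2+36d_3+24d_4+13d_5)+20(d_1-3d_3)+(d_2-d_3)=0.
\end{equation*}
Since $|d_1-3d_3|\leq 36$ and $|d_2-d_3|\leq 16$, the three expressions in
parentheses vanish. Therefore
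\begin{equation*}
\varphi(X')=\varphi(X)\,t^{l}\,(u^{13}/\zeta^{24})^{c}
\end{equation*}
for some integers $l$ and $c$. Here $\wt(X')=\wt(X)+2c$, so $c\geq 0$.

If $c>0$ then $\zeta^{24}$ divides $\varphi(X)$. Hence $X=z^4$ and $c=1$. Then
$X-X'=h_3+(u^{13}-X')$, and both monomials of the last binomial have weight $26$.

If $c=0$ we may assume that $l\geq 0$, interchanging $X$ and $X'$ if necessary. Note
that $u^{6l}$ divides $\varphi(X)$.
\begin{itemize}
\item If $l=0$ then $X-X'\in\ker\varphi$.
\item If $l=1$, the exponents of $s_2$ in $\varphi(X)$ and $\varphi(X')$ are
consecutive elements of the semigroup generated by $2$ and $3$. So the first one is
at least $2$, and the same holds for $s_3$. Comparing weights,
$\varphi(X)=u^6s_2^2s_3^2$. Thus $X'-X\equiv h_1$ modulo $\ker\varphi$.
\item If $l\geq 2$ then $\varphi(X)=u^{12}$ and $l=2$. Thus $X'-X\equiv h_2$ modulo
$\ker\varphi$. \qedhere
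\end{itemize}
\end{proof}

\begin{Par} \label{ParFirst}
Let $p\equiv 5\pmod 6$, and let $\fn$ be the ideal generated by the eight variables
other than $z$. Set
\begin{equation*}
\alpha=\frac{p-1}{2}+\frac{p-2}{3}=\frac{5p-7}{6},\qquad\alpha'=\frac{p-5}{3}.
\end{equation*}
The binomial theorem shows that, modulo $\fn^{[p]}$ and up to nonzero constants,
\begin{equation} \label{EqFirst}
g_j^{\alpha}\equiv x_j^{p-1}y_j^{p-2}\quad(j=1,2,3),\qquad
g_4^{\alpha'}\equiv(uw)^{p-5}z^{(p-5)/6}.
\end{equation}
In particular $g_j^{\alpha+1}$ and $g_4^{\alpha'+1}$ lie in $\fn^{[p]}$.

Let $q=p^{2s}$ with $s\geq 1$. Then $e=(q-1)/3$ is an even integer. We define
\begin{gather*}
G_q=(g_1g_2g_3)^{(\alpha+1)q-1}\,g_4^{(\alpha'+1)q-1}\,(h_1h_2)^{e},\\
\sigma_q=\sum_{i=0}^{e}(-1)^i\binom{2e}{i}\binom{e}{i}\in\FF_p.
\end{gather*}
\end{Par}

\begin{Lemma} \label{LemG}
Modulo $\fn^{[pq]}$ and up to a nonzero constant we have $G_q\equiv\sigma_qX$, where
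$X\notin\fn^{[pq]}$ is a monomial of degree $(pq-4q-1)/6$ in $z$.
\end{Lemma}

\begin{proof}
Write $G_q=\bigl((g_1g_2g_3)^{\alpha}g_4^{\alpha'}\bigr)^qF$, where
$F=(g_1g_2g_3g_4)^{3e}(h_1h_2)^e$. By (\ref{EqFirst}), a monomial of $F$ contributes
modulo $\fn^{[pq]}$ exactly when
\begin{equation*}
\deg_{x_j}\leq 3e,\qquad\deg_{y_j}\leq 6e+1,\qquad\deg_u,\ \deg_w\leq 15e+4.
\end{equation*}
A term of the expansion of $F$ takes the first monomial of $g_j$ exactly $n_j$
times, the first monomial of $h_1$ exactly $i$ times, and the first monomial of
$h_2$ exactly $i'$ times. Set $l=i+2i'$. Since $e$ is even, the conditions on
$x_1,y_1,w,u$ are respectively
\begin{equation*}
2n_1+l\leq 3e,\qquad n_1\geq e,\qquad n_4\leq\frac{5e}{2},\qquad
n_4+l\geq\frac{7e}{2}.
\end{equation*}
The first two give $l\leq e$ and the last two give $l\geq e$. So they hold if and
only if $l=n_1=e$ and $n_4=5e/2$. For $j=2,3$ the conditions on $x_j$ and $y_j$ then
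become $n_j\leq e+i'$ and $n_j\geq e+i'$.

Hence there is exactly one contributing term for each $(i,i')$ with $i+2i'=e$, and
its monomial is always
\begin{equation*}
(x_1x_2x_3)^{3e}(y_1y_2y_3)^{6e}(uw)^{15e}z^{e/2}.
\end{equation*}
All the coefficients of $g_j^{3e}=g_j^q/g_j$ are equal to $1$. So the total
coefficient of this monomial is the coefficient of $t^e$ in
\begin{equation*}
(t-1)^e(t^2-1)^e=(t-1)^{2e}(t+1)^e,
\end{equation*}
which is $\sigma_q$. Finally, the degree of $X$ in $z$ is $q(p-5)/6+e/2$.
\end{proof}

Let $E$ be the elliptic curve $y^2+3xy-y=x^3$ over $\QQ$. Its discriminant is $-54$
and its $j$-invariant is $-132651/2$. As this is not an integer, $E$ has no complex
multiplication. The point $(0,0)$ has order three.

\begin{Lemma} \label{LemHasse}
We have $\sigma_q\neq 0$ if and only if $E$ is ordinary at $p$.
\end{Lemma}

\begin{proof}
Set $a=(p-2)/3$ and $b=(2p-1)/3$. Starting from the units, the $2s$ digits of $e$ in
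base $p$ are $b,a,\ldots,b,a$, and those of $2e$ are $a,b,\ldots,a,b$. By Lucas'
theorem $\sigma_q=\sigma^{2s}$, where
\begin{equation} \label{EqSigma}
\sigma=\sum_{i=0}^{a}(-1)^i\binom{a}{i}\binom{b}{i}.
\end{equation}
In $\FF_p$ we have $a=-2/3$ and $b=-1/3$, so
$\binom{a}{i}\binom{b}{i}=(3i)!/(27^i\,i!^3)$.

By \cite[Proposition IV.4.21]{Ha}, $E$ is ordinary at $p$ if and only if the
coefficient of $(XYZ)^{p-1}$ in $(Y^2Z+3XYZ-YZ^2-X^3)^{p-1}$ is not zero in $\FF_p$.
This coefficient is
\begin{equation*}
\sum_{i=0}^{a}\frac{(p-1)!\;3^{p-1-3i}}{i!^3\,(p-1-3i)!}
=\sum_{i=0}^{a}(-1)^i\frac{(3i)!}{27^i\,i!^3}=\sigma. \qedhere
\end{equation*}
\end{proof}

\begin{Theorem} \label{ThNine}
Let $\fa$ be the ideal of Definition~\ref{DefNine} and let $p\equiv 5\pmod 6$. Then
\begin{equation*}
\fpt(\fa_p)\leq\frac{73}{24}-\frac{1}{3p},
\end{equation*}
and equality holds if and only if $E$ is ordinary at $p$.
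\end{Theorem}

\begin{proof}
Take finitely many generators as in Lemma~\ref{LemGens} and a limit pair for them.
Denote by $\kappa_j$ the coordinate of $k$ corresponding to $g_j$, and by
$k_i,\mu_i$ the coordinates corresponding to $h_i$. Every monomial of a generator
other than the $g_j$ has weight at least $24$. Taking weights in $m\leq\one$, we get
\begin{equation} \label{EqWeights}
24\,|k|\leq 51+12\kappa_1+6(\kappa_2+\kappa_3+\kappa_4).
\end{equation}
By (\ref{ParFirst}) and Definition~\ref{DefLimit} with $q=p$,
\begin{equation} \label{EqKappa}
\kappa_j\leq\frac{\alpha+1}{p}=\frac{5}{6}-\frac{1}{6p}\quad(j=1,2,3),\qquad
\kappa_4\leq\frac{\alpha'+1}{p}=\frac{1}{3}-\frac{2}{3p}.
\end{equation}
Hence $24\fpt(\fa_p)\leq 73-8/p$, which is the stated inequality.
\medskip

Assume that equality holds. Then (\ref{EqWeights}) and (\ref{EqKappa}) are
equalities. So $m=\one$, and no monomial of weight greater than $24$ contributes to
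$m$. Apply $\varphi$ to the equality $m=\one$ and compare the exponents of $s_1$,
$s_2$ and $u$. With $\theta=\mu_1+2\mu_2$ we obtain
\begin{equation*}
6\kappa_1+3\theta=5,\qquad 6\kappa_2+2k_1+\theta=5,\qquad
6\kappa_4+6k_1+12k_2-6\theta=2.
\end{equation*}
The solution is $\theta=k_1=k_2=1/(3p)$. Take $q=p^2$. The product $f^K$ given by
Definition~\ref{DefLimit} for the power $pq$ is a multiple of $G_q$. So
$G_q\notin\fm^{[pq]}$, and $E$ is ordinary at $p$ by Lemmas~\ref{LemG} and
\ref{LemHasse}.
\medskip

Conversely, assume that $E$ is ordinary at $p$. For every $q=p^{2s}$ the monomial
$X$ of Lemma~\ref{LemG} occurs in $G_q$. Set
$c=\lfloor(pq-1-\deg_zX)/4\rfloor$, so that $Xz^{4c}\notin\fm^{[pq]}$. Since $G_q$
is homogeneous, the part of lowest weight of $G_qh_3^c$ is $G_qz^{4c}$. Hence
$G_qh_3^c\notin\fm^{[pq]}$. We count the factors of this product, divide by $pq$ and
let $s$ grow:
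\begin{equation*}
\fpt(\fa_p)\geq 3\Bigl(\frac{5}{6}-\frac{1}{6p}\Bigr)
+\Bigl(\frac{1}{3}-\frac{2}{3p}\Bigr)+\frac{2}{3p}
+\Bigl(\frac{5}{24}+\frac{1}{6p}\Bigr)=\frac{73}{24}-\frac{1}{3p}. \qedhere
\end{equation*}
\end{proof}

\begin{Corollary} \label{CorNoCong}
The ideal $\fa$ does not satisfy \textup{(C2)}.
\end{Corollary}

\begin{proof}
Every elliptic curve over $\QQ$ has infinitely many supersingular primes \cite{El}.
If it has no complex multiplication, they have density zero \cite{Se}. If $p\geq 5$
is supersingular for $E$, then $\#E(\FF_p)=p+1$ is divisible by three, so
$p\equiv 5\pmod 6$.

Suppose that (C2) holds. We may assume that $6$ divides $N$. Some class $i$ modulo
$N$ contains infinitely many supersingular primes, and then $i\equiv 5\pmod 6$. By
Dirichlet's theorem this class also contains infinitely many ordinary primes. By
Theorem~\ref{ThNine} the ordinary primes force $R_i(\xi)=73/24-1/(3\xi)$, and the
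supersingular ones contradict this formula.
\end{proof}

\begin{Remark}
The ideal $\fa$ does satisfy (C1). The condition $m\leq\one$ gives
$\kappa_j\leq 5/6$ for $j\leq 3$ and $\kappa_4\leq 1/3$, so
$\fpt(\fa_p)\leq 73/24$ for all $p$ by (\ref{EqWeights}). If $p\equiv 1\pmod 6$,
Lucas' theorem shows that
\begin{equation*}
(g_1g_2g_3)^{5(q-1)/6}\,g_4^{(q-1)/3}\,h_3^{\lfloor 5(q-1)/24\rfloor}\notin\fm^{[q]}
\end{equation*}
for every $q$. Thus $\fpt(\fa_p)=\lct(\fa)=73/24$ for these primes.
\end{Remark}

\section{Examples} \label{SecExamples}

We first illustrate the two main theorems.

\begin{Example}
The ideal $\fa$ of the curve $(\tau^5,\tau^6,\tau^8,\tau^9)$ has six generators, and
$\lct(\fa)=23/12$, see \cite[Section 6]{BE}. Three of the generators are
\begin{equation*}
f_1=x_2x_3-x_1x_4,\qquad f_2=x_1^3-x_2x_4,\qquad f_3=x_3^2-x_1^2x_2.
\end{equation*}
For the weights $(4,5,6,7)$ the monomials of $f_1$ have weight $11$, and those of
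the other five generators have weight at least $12$. So $12|k|\leq 22+k_1\leq 23$ on
$P$.

If $p\equiv 1\pmod{12}$, the coefficient of $(x_1x_2x_3x_4)^{p-1}$ in
$f_1^{p-1}f_2^{2(p-1)/3}f_3^{(p-1)/4}$ is
\begin{equation*}
\pm\binom{p-1}{(p-1)/2}\binom{2(p-1)/3}{(p-1)/6}\neq 0.
\end{equation*}
So Theorem~\ref{ThFour} holds with $N=12$.
\end{Example}

\begin{Example}
For $p=5,11,17$ the sum (\ref{EqSigma}) takes the integer values $-2$, $8$ and $34$.
So the ideal of Definition~\ref{DefNine} satisfies
\begin{equation*}
\fpt(\fa_5)=\frac{119}{40},\qquad\fpt(\fa_{11})=\frac{265}{88},\qquad
\fpt(\fa_{17})<\frac{411}{136}.
\end{equation*}
\end{Example}

For the next family of curves, the equality of the two thresholds is itself an
arithmetic condition on $p$.

\begin{Proposition} \label{PropHyper}
For every $r\geq 3$ there is a monomial curve in $\Aff^{2r}$ whose ideal $\fa$ has
$\lct(\fa)=r/2$ and such that, for odd $p$,
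\begin{equation*}
\fpt(\fa_p)=\lct(\fa)\quad\Longleftrightarrow\quad
\sum_{j=0}^{(p-1)/2}(-1)^{rj}\binom{(p-1)/2}{j}^{r}\not\equiv 0\pmod p.
\end{equation*}
\end{Proposition}

\begin{proof}
Take variables $x_i,y_i$ indexed by $i\in\ZZ/r\ZZ$, and set
\begin{equation*}
f_i=x_i^2y_i^2-x_{i-1}^2y_{i-1}y_{i-2}.
\end{equation*}
The $\beta_i$ span the lattice $L$ of vectors with $x_i$-coordinate $2d_i$ and
$y_i$-coordinate $2d_i+d_{i+1}$, where $d\in\ZZ^r$ and $\sum_id_i=0$. It is
orthogonal to $\one$. The quotient $\ZZ^{2r}/L$ is torsion-free, because $d_{i+1}$
is the difference of those two coordinates. The binomial corresponding to $d\neq 0$
has degree
\begin{equation*}
\sum_i|d_i|+\frac12\sum_i|2d_i+d_{i+1}|.
\end{equation*}
This exceeds $4$ if $\sum_i|d_i|\geq 4$. Otherwise $d$ has just two nonzero entries,
$1$ and $-1$. If they are adjacent we get some $\pm f_i$, and if not the degree is
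$5$. By Lemma~\ref{LemCurve} there is a monomial curve whose ideal $\fa$ is
generated by $f_1,\ldots,f_r$ and by binomials with both monomials of degree at
least $5$.

Taking degrees in $m\leq\one$, a limit pair satisfies $|k|\leq r/2$. If equality
holds, the pair is supported on $f_1,\ldots,f_r$ and $m=\one$, that is,
\begin{equation*}
2\mu_i+2\nu_{i+1}=1,\qquad 2\mu_i+\nu_{i+1}+\nu_{i+2}=1\qquad\text{for all } i.
\end{equation*}
These equations say that all the $\nu_i$ are equal and that $k_i=1/2$. By
Definition~\ref{DefLimit} and Lemma~\ref{LemLower}, we have $\fpt(\fa_p)=r/2$ if and
only if $(f_1\cdots f_r)^{(p-1)/2}\notin\fm^{[p]}$. The only monomial of this degree
outside $\fm^{[p]}$ is $\prod_i(x_iy_i)^{p-1}$. By the same equations, its
coefficient is the sum in the statement.

Letting $p$ grow gives $\lct(\fa)\leq r/2$. For the other inequality we work over
$\QQ$, with a pseudo-resolution $W'\to\Aff^{2r}$ of $\langle f_1,\ldots,f_r\rangle$
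\cite[Proposition 3.6]{BE}. This is a proper birational toric morphism, with $W'$
smooth, such that in every chart $f_i$ is, up to sign, a monomial times
$1-x^{\gamma_i}$ with $\gamma_i\geq 0$. Let $B$ be the toric boundary of $W'$ and
let $D_i$ be the divisor defined by $1-x^{\gamma_i}$.

Any $r-1$ of the $\beta_i$ are linearly independent, and the variables of
$x^{\gamma_i}$ are units along $D_i$. So $B$ and any $r-1$ of the $D_i$ have normal
crossings, see \cite[Lemma 4.5]{BE}. Averaging these $r$ divisors and using
$(r-1)/r\geq 1/2$, we see that $(W',B+\frac12\sum_iD_i)$ is log canonical. The
crepant pull-back of $\frac12\dv(f_1\cdots f_r)$ is $\frac12\sum_iD_i$ plus a toric
divisor. Since $\sum_i(a_i+b_i)=4\cdot\one$, the coefficient of this toric divisor
at a ray $v$ is
\begin{equation*}
1-|v|+\frac12\sum_i\min\{v\cdot a_i,v\cdot b_i\}\leq 1.
\end{equation*}
Hence $(\Aff^{2r},\frac12\dv(f_1\cdots f_r))$ is log canonical. As
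$f_1\cdots f_r\in\fa^r$, we get $\lct(\fa)\geq r/2$.
\end{proof}

\begin{Example}
Take $r=4$, and let $c(p)$ be the $p$-th Fourier coefficient of
$\eta(2z)^4\eta(4z)^4$, the newform of weight four and level eight. Kilbourn
\cite{Ki} proved that, for odd $p$,
\begin{equation*}
\sum_{j=0}^{(p-1)/2}\binom{2j}{j}^4 256^{-j}\equiv c(p)\pmod{p^3}.
\end{equation*}
Modulo $p$ we have $\binom{(p-1)/2}{j}\equiv\binom{2j}{j}(-4)^{-j}$. So
Proposition~\ref{PropHyper} gives a monomial curve in $\Aff^8$ with $\lct(\fa)=2$
and such that, for odd $p$,
\begin{equation*}
\fpt(\fa_p)=2\quad\Longleftrightarrow\quad p\nmid c(p).
\end{equation*}
Equality fails for $p=11$, where $\sum_j\binom{5}{j}^4=11\cdot 1932$. For this curve
the conjecture of \cite{MTW} says exactly that the newform has infinitely many
ordinary primes.
\end{Example}

\end{document}
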